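\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}

\title[A sparse curve, a line and the Newton polygon]{A short proof of the bound $6t-7$ for a sparse plane curve and a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F. Bihan and B. El Hilany showed that a real plane curve given by $t\geq 3$ monomials meets a real line not contained in it in at most $6t-7$ real points. We give a short proof by a direct count on the Newton polygon. The count yields the finer bound $6t-4-s$, where $s$ is the number of exponents on the boundary of this polygon.
\end{abstract}

\maketitle

\section{Introduction}

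Bounding the number of real solutions of a polynomial system in terms of its number of monomials is the basic problem of fewnomial theory. In one variable it is settled by Descartes' rule of signs. In several variables, the general bounds of A. Khovanskii~\cite{Kho} and of F. Bihan and F. Sottile~\cite{BS} grow at least exponentially with the number of monomials. More is known for a trinomial and a polynomial with $t$ terms in two variables. T.Y. Li, J.M. Rojas and X. Wang~\cite{LRW} bounded the number of their non-degenerate common positive zeros by $2^t-2$, and P. Koiran, N. Portier and S. Tavenas~\cite{KPT} gave a bound which is polynomial in $t$. When the trinomial defines a line, M. Avenda\~no~\cite{A} obtained the bound $6t-4$ for all real solutions. F. Bihan and B. El Hilany~\cite{BE} lowered it to $6t-7$, which they showed to be optimal for $t=3$. The purpose of this note is to give a simpler proof of their bound.

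Let $f\in\R[x,y]$ and $a,b\in\R$, and assume throughout that $g(x)=f(x,ax+b)$ is not the zero polynomial. Denote by $N(g)$ the number of real roots of $g$. Here $0$ and (when $a\neq0$) $-b/a$ count once if they are roots, and every other root counts with its multiplicity.

\begin{theorem}[\cite{BE}]\label{T:main}
Let $t\geq3$. If $f$ has at most $t$ non-zero terms, then $N(g)\leq 6t-7$.
\end{theorem}

This is \cite[Theorem 1.1]{BE}, whose arXiv version misprints $t$ as ``three'' and $-b/a$ as $-a/b$. The condition $t\geq3$ is not stated there, but it is necessary: for $f=25x^3y^3-xy$, the polynomial $f(x,x+1)$ has six real roots. Our argument gives a more precise statement at no extra cost.

\begin{theorem}\label{T:boundary}
Assume that $f$ has exactly $t\geq2$ non-zero terms, and that $s$ of their exponents lie on the boundary of the Newton polygon of $f$. Then $N(g)\leq 6t-4-s$.
\end{theorem}

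The boundary is taken in $\R^2$, so that $s=t$ if the polygon is a segment. Thus the gain of three over Avenda\~no's bound comes from the fact that a polygon has at least three vertices.

Like \cite{A} and \cite{BE}, we cut the line into three intervals and apply Descartes' rule on each of them, building the polynomial by Horner's scheme. This method and the cost of two sign changes per term are due to Avenda\~no. From \cite[Lemmas 2.3 and 3.1]{BE} we borrow two ideas: a term added at an end of the coefficient sequence costs only one sign change, and the three intervals play symmetric roles. The proof in \cite{BE} then studies extremal cases. It finds by induction the constraints on the exponents when an interval carries $2t-2$ sign changes, applies them to transforms of $f$ and of $f$ with a term removed, and reaches incompatible inequalities. We replace this whole analysis by a count. Each boundary exponent saves a sign change on some interval, and its supporting line tells which one. It only remains to add up the savings. Descartes' rule is the only result on polynomials that we use without proof.

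\section{Preliminary results}\label{S:prelim}

For a real binary form $h=\sum_{i=0}^d a_ix^iy^{d-i}$, let $V(h)$ be the number of sign changes in $(a_0,\ldots,a_d)$ once the zeros are deleted, with $V(0)=0$. Descartes' rule says that if $h\neq0$, then $h(x,1)$ has at most $V(h)$ positive roots counted with multiplicities.

\begin{lemma}[cf.\ \cite{A,BE}]\label{L:signs}
Let $h$ be a binary form of degree $d=\alpha+\beta$, and let $c\in\R$. Then $V((x+y)h)\leq V(h)$ and $V(h+cx^\alpha y^\beta)\leq V(h)+2$. If $x^\alpha$ or $y^\beta$ divides $h$, then $V(h+cx^\alpha y^\beta)\leq V(h)+1$.
\end{lemma}

\begin{proof}
In the sequence $(0,a_0,\ldots,a_d,0)$, insert between any two neighbours their sum. This creates no sign change, and the inserted numbers are the coefficients of $(x+y)h$, whence the first inequality. Adding $cx^\alpha y^\beta$ alters a single entry. This creates at most two sign changes, and at most one if all entries on one side of it are zero.
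\end{proof}

Now let $F(x_1,x_2,x_3)$ be a real form of degree $d$ with exactly $t\geq 2$ non-zero terms. Its set of exponents $\calA$ lies in the plane $H=\{u\in\R^3: u_1+u_2+u_3=d\}$. Let $\calB$ be the set of points of $\calA$ on the boundary, in $H$, of the convex hull of $\calA$. For $\{i,j,k\}=\{1,2,3\}$ with $i<j$, we define:
\begin{itemize}
\item $F_k(x_i,x_j)$, the binary form obtained from $F$ by setting $x_k=-x_i-x_j$;
\item $\calA_k$, the set of points of $\calA$ which minimize over $\calA$ some non-zero linear form $\lambda u_i+\mu u_j$ with $\lambda,\mu\geq0$.
\end{itemize}

\begin{proposition}\label{P:one}
We have $V(F_k)\leq 2t-1-|\calA_k|$ for $k=1,2,3$.
\end{proposition}

\begin{proof}
Renaming the variables, we may take $k=3$. Write
$$F_3(x,y)=\sum_{n=1}^t c_nx^{\alpha_n}y^{\beta_n}(x+y)^{d-d_n},\qquad d_n=\alpha_n+\beta_n,$$
where the points $(\alpha_n,\beta_n,d-d_n)$ of $\calA$ are listed by increasing $d_n$, and by decreasing $\alpha_n$ in case of a tie. Set
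$$h_1=c_1x^{\alpha_1}y^{\beta_1},\qquad h_n=(x+y)^{d_n-d_{n-1}}h_{n-1}+c_nx^{\alpha_n}y^{\beta_n}\quad(2\leq n\leq t),$$
so that $V(h_1)=0$ and $F_3=(x+y)^{d-d_t}h_t$. By Lemma~\ref{L:signs}, each of the $t-1$ steps raises $V$ by at most two.

Suppose that $n\geq 2$ and that the $n$-th point is in $\calA_3$, say it minimizes $\lambda u_1+\mu u_2$. For all $m<n$, the inequality $\lambda\alpha_m+\mu\beta_m\geq\lambda\alpha_n+\mu\beta_n$ gives
$$(\lambda-\mu)(\alpha_m-\alpha_n)\ \geq\ \mu(d_n-d_m)\ \geq\ 0.$$
If $\lambda>\mu$, we get $\alpha_m\geq\alpha_n$. If $\lambda=\mu$, we get $d_m=d_n$, so $\alpha_m>\alpha_n$ by our ordering. In both cases $x^{\alpha_n}$ divides $h_{n-1}$. If $\lambda<\mu$, the symmetric inequality $(\mu-\lambda)(\beta_m-\beta_n)\geq\lambda(d_n-d_m)\geq 0$ shows that $y^{\beta_n}$ divides $h_{n-1}$. By Lemma~\ref{L:signs}, such a step raises $V$ by at most one. There are at least $|\calA_3|-1$ such steps, so $V(F_3)\leq V(h_t)\leq 2(t-1)-(|\calA_3|-1)$.
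\end{proof}

\begin{lemma}\label{L:count}
We have $|\calA_1|+|\calA_2|+|\calA_3|\geq|\calB|+3$.
\end{lemma}

\begin{proof}
A point of $\calB$ lies on a supporting line in $H$, so it minimizes over $\calA$ a form $\lambda_1u_1+\lambda_2u_2+\lambda_3u_3$ whose coefficients are not all equal. Let $\lambda_k$ be the smallest one. Subtracting $\lambda_k(u_1+u_2+u_3)$, which is constant on $\calA$, we see that the point is in $\calA_k$.

For $i=1,2,3$, choose $p_i\in\calA$ with smallest $i$-th coordinate. Then $p_i$ belongs to $\calB$ and to both sets $\calA_k$ with $k\neq i$. We cannot have $p_1=p_2=p_3$, since a point minimizing all three coordinates would be the only point of $\calA\subset H$. Hence a point of $\calB$ occurs $r=0$, $1$ or $2$ times in the list $(p_1,p_2,p_3)$, and it then belongs to at least $r+1$ of the sets $\calA_k$. The sum of these numbers $r+1$ over $\calB$ is $|\calB|+3$.
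\end{proof}

\section{Proof of Theorems~\ref{T:main} and~\ref{T:boundary}}

We begin with Theorem~\ref{T:boundary}. If $ab=0$, then $g$ has at most $t$ terms, and Descartes' rule gives $N(g)\leq 2t-1\leq 6t-4-s$, as $s\leq t$. So let $ab\neq0$, and consider the affine functions
$$\ell_1=ax,\qquad \ell_2=-(ax+b),\qquad \ell_3=b,$$
whose sum is zero. With $d=\deg f$, each product $x^\alpha(ax+b)^\beta$ coming from a term of $f$ is a non-zero constant times $\ell_1^\alpha\ell_2^\beta\ell_3^{d-\alpha-\beta}$. Thus $g=F(\ell_1,\ell_2,\ell_3)$ for a form $F$ as in Section~\ref{S:prelim}, with $t$ terms and $|\calB|=s$.

Among three non-zero real numbers, two have the same sign. So every real $x\neq0,-b/a$ lies in one of the three intervals $I_k=\{\ell_i\ell_j>0\}$, where $\{i,j,k\}=\{1,2,3\}$ and $i<j$. On $I_k$ we have
$$g=F_k(\ell_i,\ell_j)=\ell_j^{\,d}\,F_k(\ell_i/\ell_j,1),$$
and in particular $F_k\neq0$. As $\ell_i$ and $\ell_j$ are not proportional, $\ell_i/\ell_j$ is a M\"obius transformation. It therefore maps the roots of $g$ in $I_k$ injectively to positive roots of $F_k(x,1)$, preserving multiplicities. Descartes' rule, Proposition~\ref{P:one} and Lemma~\ref{L:count} now give
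$$N(g)\ \leq\ 2+\sum_{k=1}^3V(F_k)\ \leq\ 2+3(2t-1)-(s+3)\ =\ 6t-4-s.$$
This proves Theorem~\ref{T:boundary}.

If $f$ has at least three terms, then $s\geq3$, since its Newton polygon either has at least three vertices or is a segment. Theorem~\ref{T:main} follows in this case. If $f$ has two terms, then $N(g)\leq6$ by Theorem~\ref{T:boundary}, and if it has one, then $N(g)\leq2$. Both numbers are less than $6t-7$ for $t\geq3$. \qed

\section{Optimality}

For completeness, we check that the example found in~\cite{BE} attains the bound for $t=3$. Take $f=x^3y+29x^6y^3-0.002404\,xy^{18}$ and $a=b=1$. Then $g=x(x+1)P(x)$, where
$$P(x)=x^2+29x^5(x+1)^2-0.002404\,(x+1)^{17}.$$
Here are ten values of $P$, rounded to two significant digits.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
x&-4&-2&-1&-3/5&-1/2\\
P(x)&4.3\cdot10^{4}&-9.2\cdot10^{2}&1&-8.1\cdot10^{-4}&2.3\cdot10^{-2}\\
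\hline
x&0&1/5&1/4&1/3&1\\
P(x)&-2.4\cdot10^{-3}&2.8\cdot10^{-5}&-8.6\cdot10^{-6}&3.5\cdot10^{-3}&-2.0\cdot10^{2}
\end{array}
$$
The signs of the two values closest to zero follow from $(6/5)^{17}<22.19$ and $(5/4)^{17}>44.408$. Since the signs alternate, $P$ has at least nine distinct real roots different from $0$ and $-1$. Hence $g$ has eleven, the maximum allowed by Theorem~\ref{T:main}.

In this example $\calA=\{(3,1,15),(6,3,10),(1,18,0)\}$, and the sets $\calA_1$, $\calA_2$, $\calA_3$ have three, one and two elements. Proposition~\ref{P:one} thus allows two roots in $I_1=\,]-\infty,-1[$, four in $I_2=\,]0,+\infty[$ and three in $I_3=\,]-1,0[$. The table shows that all three bounds are attained.

\end{document}
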